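\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\awr{\operatorname{\mbox{$\alpha$}-wr}}
\newcommand\bwr{\operatorname{\mbox{$\beta$}-wr}}
\newcommand\gwr{\operatorname{\mbox{$\gamma$}-wr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\adj{\operatorname{adj}}

\title[Jacobi-Sobolev differential equations from kernels]{A short proof of the differential equations for discrete Jacobi-Sobolev polynomials}
\author{Claude}
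\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perturb a Jacobi weight by arbitrary bilinear forms in the derivatives at $-1$ and at $1$, and suppose that the exponent at each perturbed endpoint is a nonnegative integer. Dur\'an and de la Iglesia proved that the resulting orthogonal polynomials are eigenfunctions of a differential operator of finite order, and they computed that order. We give a short and self-contained proof of both results. The operator is read off explicitly from the kernel formula for a perturbation of finite rank, and its order comes from a Cauchy determinant.
\end{abstract}

\maketitle

\section{Introduction and main results}

The orthogonal polynomials that are eigenfunctions of a differential operator of order two are the classical ones, by S.~Bochner's theorem \cite{Bo}. In order four, H.L.~Krall \cite{Kr} found new families, which arise by placing masses at the endpoints of certain Laguerre and Jacobi weights. L.L.~Littlejohn \cite{Li} studied a family of order six. The Jacobi examples are instances of the measures
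$$
(1-x)^a(1+x)^b+M\delta_{-1}+N\delta_1
$$
of T.H.~Koornwinder \cite{Ko}. After the special cases in \cite{K,Zh}, J. and R.~Koekoek \cite{KK} obtained an operator of finite order for these measures whenever the exponent at each endpoint carrying a mass is a nonnegative integer. H.~Bavinck \cite{Ba3} extended this to masses acting on one derivative at each endpoint. Other constructions, and explicit forms of particular operators, are given in \cite{GY,Il,KLY,Ma1,Ma2}. A recent preprint of K.~Castillo and B.~Shapiro \cite{CS} classifies, in all orders, the sequences of eigenpolynomials with a three-term recurrence. Sobolev polynomials usually have no such recurrence.

For arbitrary combinations of derivatives at each endpoint, the differential operator was found by A.J.~Dur\'an and M.D.~de la Iglesia \cite{DI}. Our goal is a simpler proof of their theorem.

\medskip

We keep their parameters $\alpha,\beta\in\RR$ and $m_1,m_2\in\NN=\{0,1,2,\ldots\}$, and abbreviate
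$$
a=\alpha-m_2,\qquad b=\beta-m_1,\qquad \kappa=a+b,\qquad \gamma_1=a,\qquad \gamma_{-1}=b.
$$
Throughout, none of $a,b,\kappa$ is a negative integer. Let $P_n=P_n^{(a,b)}$ be the Jacobi polynomials. We use three standard facts about them \cite[Chapter IV]{Sz}. First, at each endpoint $c=\pm1$,
\begin{equation}\label{hyp}
P_n(x)=P_n(c)\,{}_2F_1\Big(-n,n+\kappa+1;\gamma_c+1;\frac{1-cx}{2}\Big),\qquad P_n(c)=c^n\frac{(\gamma_c+1)_n}{n!}.
\end{equation}
Second, $DP_n=\theta_nP_n$, where
$$
D=(x^2-1)\frac{d^2}{dx^2}+\big((\kappa+2)x+a-b\big)\frac{d}{dx},\qquad \theta_n=n(n+\kappa+1).
$$
Third, with $\sigma_n=2n+\kappa+1$,
\begin{equation}\label{norm}
(P_n,P_k)=h_n\delta_{n,k},\qquad h_n=\frac{2^{\kappa+1}\Gamma(n+a+1)\Gamma(n+b+1)}{\sigma_n\,n!\,\Gamma(n+\kappa+1)}\neq0.
\end{equation}
Here $(p,q)=\int_{-1}^1p(x)q(x)(1-x)^a(1+x)^bdx$ if $a,b>-1$. For other parameters, $(p,q)$ is the analytic continuation of this integral.

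Given real matrices $\bm M=(M_{i,j})_{i,j=0}^{m_1-1}$ and $\bm N=(N_{i,j})_{i,j=0}^{m_2-1}$, the discrete Jacobi-Sobolev bilinear form is
\begin{equation}\label{form}
\langle p,q\rangle=(p,q)+\sum_{i,j=0}^{m_1-1}M_{i,j}\,p^{(i)}(-1)q^{(j)}(-1)+\sum_{i,j=0}^{m_2-1}N_{i,j}\,p^{(i)}(1)q^{(j)}(1).
\end{equation}
Neither symmetry nor positivity is assumed. Write $\PP_n$ for the polynomials of degree at most $n$. A sequence $(q_n)_n$ with $\deg q_n=n$ is \emph{(left) orthogonal} if $\langle q_n,q\rangle=0$ for $q\in\PP_{n-1}$ and $\langle q_n,q_n\rangle\ne0$. These conditions determine each $q_n$ up to a constant factor.

Let $r=\rank\bm M+\rank\bm N$. Factoring the two matrices, as we do in Section \ref{sec2}, gives
\begin{equation}\label{fact}
\langle p,q\rangle=(p,q)+\psi(q)\,C\,\phi(p),
\end{equation}
where $C$ is an invertible $r\times r$ matrix, $\phi$ is a column of $r$ linear functionals and $\psi$ is a row of $r$ linear functionals. For $n\ge-1$, define a row of polynomials, an $r\times r$ matrix and a number by
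\begin{equation}\label{KG}
K_n=\sum_{k=0}^n\frac{P_k}{h_k}\,\psi(P_k),\qquad G_n=C^{-1}+\sum_{k=0}^n\frac{\phi(P_k)\psi(P_k)}{h_k},\qquad \tau_n=\det G_n
\end{equation}
(if $r=0$, then $\tau_n=1$). Our starting point is the kernel formula for orthogonal polynomials. It is well known (see \cite{Uv,MR} for masses and for derivatives), and we include its proof.

\begin{theorem}\label{th1}
The form \eqref{form} has a sequence of (left) orthogonal polynomials if and only if $\tau_n\ne0$ for all $n\ge0$. In that case one can take
\begin{equation}\label{qn}
q_n=\tau_{n-1}P_n-K_{n-1}\adj(G_{n-1})\,\phi(P_n),
\end{equation}
where $\adj$ denotes the adjugate matrix.
\end{theorem}

The main theorem is the following \cite[Theorem 1.2]{DI}.

\begin{theorem}[Dur\'an and de la Iglesia]\label{th2}
Suppose that \eqref{form} has a sequence $(q_n)_n$ of (left) orthogonal polynomials. Suppose also that $\beta-m_1\in\NN$ if $\bm M\ne0$, and that $\alpha-m_2\in\NN$ if $\bm N\neq0$. Then the $q_n$ are eigenfunctions of a nonscalar differential operator of finite order with polynomial coefficients, given explicitly by \eqref{L} below.
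\end{theorem}

Our standing condition on $\kappa$ excludes no case of \cite[Theorem 1.2]{DI}: there one of $a,b$ lies in $\NN$ and the other is not a negative integer. The order of the operator is governed by the following quantity.

\begin{definition}\label{wr}
For a matrix $A=(A_{i,j})_{i,j=0}^{m-1}$, let $\cI(A)$ be the set of those $i$ for which row $i$ is not in the span of the rows of larger index, and let $\cJ(A)=\cI(A^T)$. Each of these sets has $\rank A$ elements. The \emph{$\gamma$-weighted rank} of $A$ is
$$
\gwr(A)=(\gamma-m+1)\rank A+\sum_{i\in\cI(A)}i+\sum_{j\in\cJ(A)}j.
$$
\end{definition}

This is the weighted rank of \cite[Definition 1.3]{DI}. Indeed, deleting the columns outside $\cJ(A)$ does not change the linear relations among the rows, so the expression given there equals
$$
\sum_{j\in\cJ(A)}(\gamma+j)+\sum_{i\notin\cI(A)}(m-1-i)-\binom m2=\sum_{j\in\cJ(A)}(\gamma+j)-\sum_{i\in\cI(A)}(m-1-i).
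$$
We also recover the orders found in \cite[Corollary 1.4 and Theorem 4.1]{DI}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{th2}, for every $l\in\NN$ the $q_n$ are eigenfunctions of a differential operator of order exactly
$$
2\big(l+\bwr(\bm M)+\awr(\bm N)+1\big).
$$
In particular, the least order of a nonscalar operator with these eigenfunctions is at most $2(\bwr(\bm M)+\awr(\bm N)+1)$.
\end{corollary}

The only proof of these results in full generality that we know of is the original one, on which the later paper \cite{DI2} also relies. It first represents $q_n$ as a quasi Casorati determinant, with a separate combinatorial argument for $n<m_1+m_2$. It then applies a general theorem on $\mathcal D$-operators from earlier work. Checking the hypotheses of that theorem and finding the order take an appendix, with four further lemmas whose proofs are referred to analogous arguments elsewhere.

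We neither use nor reprove the Casorati representation. Theorem \ref{th1} takes its place, and the eigenvalues are expressed through $\tau_n$. We define an operator $L$ by $Lq_n=\lambda_nq_n$, taking $\lambda_{n+1}-\lambda_n$ to be a multiple of $\tau_n$. This clears the denominators in the matrix of $L$ in the Jacobi basis (Lemma \ref{lemL}). That matrix is then recognized as the matrix of an expression in $D$ and two first-order operators.

Several ingredients come from earlier work. For one or two perturbations, this choice of eigenvalues is due to Bavinck \cite{Ba1,Ba2} (see also \cite{JKY} and \cite[Section 6]{KK}). His operators are a priori of infinite order, and in \cite{KK} their finiteness is proved by computing the coefficients with inversion formulas and hypergeometric sums. The two first-order operators are the Jacobi $\mathcal D$-operators of \cite[Lemma A.7]{Du} (see also \cite{Zh}), and the operator in \cite{DI} is likewise assembled from a Jacobi operator and $\mathcal D$-operators. The reflection $n\mapsto-n-\kappa-1$ is used to recognize polynomials in $\theta_n$ in \cite{GY,Il,DI}. What we add is the use of the adjugate formula \eqref{LP} to join these ideas in arbitrary rank, and the resulting computation of the order.

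\section{Preliminaries and proof of Theorem \ref{th1}}\label{sec2}

We begin by fixing the factorization \eqref{fact}. An index $i$ belongs to $\cI(A)$ exactly when some vector in the column space of $A$ has its last nonzero entry in position $i$. Choosing one such vector for each $i\in\cI(A)$ gives a basis of the column space, which we take as the columns of a matrix $U$. In the same way $\cJ(A)$ gives a basis of the row space, which we take as the rows of a matrix $V$. Then $A=UA'V$ with $A'$ invertible.

Applying this to $\bm M$ and $\bm N$, we obtain \eqref{fact} with the following properties. Each index $s=1,\ldots,r$ is attached to an endpoint $c_s=\pm1$. The functionals $\phi_s$ and $\psi_s$ are combinations of derivatives at $c_s$, of exact orders $i_s$ and $j_s$ respectively. As $s$ runs over the indices with $c_s=-1$, the numbers $i_s$ and $j_s$ run without repetition over $\cI(\bm M)$ and $\cJ(\bm M)$. The same holds for $c_s=1$ and $\bm N$. We call a position $(s,t)$ \emph{mixed} if $c_s\ne c_t$. The matrix $C$ is block diagonal, so the mixed entries of $C^{-1}$ vanish.

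Since $(k-n)(k+n+\kappa+1)=\theta_k-\theta_n$, differentiating \eqref{hyp} gives
$$
P_n^{(i)}(c)=P_n(c)\,\frac{(c/2)^i}{(\gamma_c+1)_i}\prod_{k=0}^{i-1}(\theta_n-\theta_k).
$$
Hence there are polynomials $f_s$ and $g_s$ such that
\begin{equation}\label{fg}
\phi_s(P_n)=P_n(c_s)f_s(\theta_n),\quad \psi_s(P_n)=P_n(c_s)g_s(\theta_n),\quad \deg f_s=i_s,\quad\deg g_s=j_s.
\end{equation}
Absorbing constant factors into $C$, we take them monic.

\begin{proof}[Proof of Theorem \ref{th1}]
Orthogonal polynomials exist if and only if the form is nondegenerate on every $\PP_n$. Indeed, their Gram matrices are triangular with nonzero diagonal. Conversely, nondegeneracy on $\PP_{n-1}$ yields a monic $q_n$ orthogonal to $\PP_{n-1}$, and nondegeneracy on $\PP_n$ gives $\langle q_n,q_n\rangle\ne0$. By the identity $\det(I+XY)=\det(I+YX)$,
$$
\det\Big(\frac{\langle P_i,P_k\rangle}{h_k}\Big)_{k,i=0}^n=\det\Big(\delta_{k,i}+\frac{\psi(P_k)}{h_k}\,C\phi(P_i)\Big)_{k,i=0}^n=\det(CG_n).
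$$
This proves the first assertion.

Now let $q\in\PP_j$ and $\bm v\in\RR^r$. By \eqref{norm} and \eqref{KG}, we have $(K_j\bm v,q)=\psi(q)\bm v$ and $\phi(K_j\bm v)=(G_j-C^{-1})\bm v$. Hence $\langle K_j\bm v,q\rangle=\psi(q)CG_j\bm v$. For $n>j$ we also have $\langle P_n,q\rangle=\psi(q)C\phi(P_n)$. Taking $\bm v=\adj(G_j)\phi(P_n)$, we find
\begin{equation}\label{proj}
\big\langle K_j\adj(G_j)\phi(P_n),\,q\big\rangle=\tau_j\langle P_n,q\rangle,\qquad q\in\PP_j,\quad j<n.
\end{equation}
The case $j=n-1$ gives \eqref{qn}.
\end{proof}

Using \eqref{proj} for all $j<n$, we can write an operator with eigenfunctions $q_n$ in the Jacobi basis.

\begin{lemma}\label{lemL}
Suppose that the orthogonal polynomials $q_n$ exist. Given numbers $\rho_0,\rho_1,\ldots$, put
\begin{equation}\label{lF}
\lambda_n=\sum_{j=0}^{n-1}\rho_j\tau_j,\qquad F_n=\sum_{j=0}^{n-1}\rho_j\adj(G_j).
\end{equation}
Then the linear operator $L$ defined on polynomials by $Lq_n=\lambda_nq_n$ satisfies
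\begin{equation}\label{LP}
LP_n=\lambda_nP_n+\sum_{k=0}^{n}\frac{P_k}{h_k}\,\psi(P_k)\,(F_k-F_n)\,\phi(P_n),\qquad n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Pi_j$ by $\Pi_jq_k=q_k$ for $k\le j$ and $\Pi_jq_k=0$ for $k>j$. Then $\Pi_jp$ is the unique element of $\PP_j$ with $\langle\Pi_jp,q\rangle=\langle p,q\rangle$ for all $q\in\PP_j$. So \eqref{proj} says that $\tau_j\Pi_jP_n=K_j\adj(G_j)\phi(P_n)$ for $j<n$. On $\PP_n$ we have $L=\lambda_n-\sum_{j=0}^{n-1}\rho_j\tau_j\Pi_j$, as one sees by applying both sides to $q_0,\ldots,q_n$. Therefore
$$
LP_n=\lambda_nP_n-\sum_{j=0}^{n-1}\sum_{k=0}^j\frac{P_k}{h_k}\,\psi(P_k)\,\rho_j\adj(G_j)\,\phi(P_n).
$$
Interchanging the two sums gives \eqref{LP}.
\end{proof}

\section{$\mathcal D$-operators and a summation lemma}\label{sec3}

The two lemmas of this section do not involve $\bm M$ or $\bm N$. For $c,c'=\pm1$, put
$$
\omega_{c,c'}(n)=\frac{P_n(c)P_n(c')}{\sigma_nh_n}.
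$$
From \eqref{hyp} and \eqref{norm},
\begin{equation}\label{om1}
\omega_{c,-c}(n)=\frac{(-1)^n\,\Gamma(n+\kappa+1)}{2^{\kappa+1}\Gamma(a+1)\Gamma(b+1)\,n!}.
\end{equation}
If $\gamma_c\in\NN$, the same formulas and the identity $(n+i)(n+\kappa+1-i)=\theta_n+i(\kappa+1-i)$ give
\begin{equation}\label{om2}
\omega_{c,c}(n)=W_c(\theta_n),\qquad W_c(z)=\frac{1}{2^{\kappa+1}(\gamma_c!)^2}\prod_{i=1}^{\gamma_c}\big(z+i(\kappa+1-i)\big).
\end{equation}

The first lemma is a form of the $\mathcal D$-operator identity of \cite{Du}. A prime on a sum means that its last term is halved.

\begin{lemma}\label{lemT}
If $\gamma_c\in\NN$, the differential operator
$$
T_c=\Big((x+c)\frac{d}{dx}+\frac{\kappa+1}{2}\Big)W_c(D)
$$
has order $2\gamma_c+1$ and satisfies
$$
T_cP_n=\sideset{}{'}\sum_{k=0}^n\frac{P_k}{h_k}\,P_k(c)P_n(c),\qquad n\ge0.
$$
\end{lemma}

\begin{proof}
The order is clear. In the variable $w=(1+cx)/2$, the first factor of $T_c$ is $E=w\,d/dw+(\kappa+1)/2$. Let $e_n=P_n(c)P_n/(\sigma_nh_n)$ and $e_{-1}=0$. By \eqref{hyp} at the endpoint $-c$ and by \eqref{om1},
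$$
e_n=(-1)^n\sum_{i=0}^nA_i\,\frac{\Gamma(n+i+\kappa+1)}{(n-i)!}\,w^i,
$$
with $A_i$ independent of $n$. The operators $E-\sigma_n/2$ and $E+\sigma_{n-1}/2$ multiply $w^i$ by $i-n$ and by $n+i+\kappa$ respectively. Comparing coefficients, we get
$$
(E-\sigma_n/2)\,e_n=(E+\sigma_{n-1}/2)\,e_{n-1},\qquad n\ge0.
$$
Summing these relations gives $Ee_n=\sum'_{k\le n}\sigma_ke_k=\sum'_{k\le n}P_k(c)P_k/h_k$. Finally, $W_c(D)P_n=P_n(c)e_n$ by \eqref{om2}.
\end{proof}

The second lemma handles the sums in \eqref{KG} and \eqref{lF}. For $\nu\in\RR$, let $\cE_\nu$ be the algebra of sequences that are polynomials in $n(n+\nu+1)$. Equivalently, they are the even polynomials in $y=n+(\nu+1)/2$. In particular, $\cE_\kappa$ consists of the polynomials in $\theta_n$. For $\nu\in\NN$, let
$$
\cO_\nu=(-1)^n(n+1)_\nu\,\cE_\nu.
$$
The polynomial $(n+1)_\nu$ is even or odd in $y$, so a product of two elements of $\cO_\nu$ lies in $\cE_\nu$.

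\begin{lemma}\label{lemS}
\begin{enumerate}
\item If $X\in\cE_\nu$, then $\sum_{k=0}^{n}(2k+\nu+1)X(k)$ lies in $\cE_{\nu+1}$.
\item If $X\in\cE_{\nu+1}$, then $\sum_{k=0}^{n-1}(2k+\nu+2)X(k)$ lies in $\cE_{\nu}$.
\end{enumerate}
For $\nu\in\NN$, both statements also hold with $\cO$ in place of $\cE$.
\end{lemma}

\begin{proof}
For (1) we need $Y$ in $\cE_{\nu+1}$ (respectively $\cO_{\nu+1}$) with $Y(n)-Y(n-1)=2yX(n)$ and $Y(-1)=0$. The elements of these two spaces are $g(y+\frac12)$ and $(-1)^n(n+1)_{\nu+1}\,g(y+\frac12)$, with $g$ an even polynomial. Their differences $Y(n)-Y(n-1)$ are, respectively,
\begin{gather*}
\big[g(y+\tfrac12)-g(y-\tfrac12)\big],\\
(-1)^n(n+1)_\nu\,\big[(y+\tfrac{\nu+1}2)\,g(y+\tfrac12)+(y-\tfrac{\nu+1}2)\,g(y-\tfrac12)\big].
\end{gather*}
Both brackets are odd in $y$. For $g(y)=y^{2i}$, the first has degree $2i-1$ (if $i\ge1$) and the second has degree $2i+1$. So each bracket can be made equal to any odd polynomial, and this solves the difference equation. The condition $Y(-1)=0$ is met by adding a constant in the first case, and is automatic in the second.

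By the same argument with $\nu+1$ in place of $\nu$, the sum in (2) equals $Y(n-1)$ for all $n\ge0$, with $Y$ in $\cE_{\nu+2}$ (respectively $\cO_{\nu+2}$). It remains to note that
\[
(n-1)(n+\nu+2)=n(n+\nu+1)-\nu-2,\qquad (n)_{\nu+2}=n(n+\nu+1)\,(n+1)_\nu.\qedhere
\]
\end{proof}

\section{The differential operators and their order}\label{sec4}

Theorem \ref{th2} and Corollary \ref{cor} are both contained in the next result.

\begin{theorem}\label{th3}
Assume the hypotheses of Theorem \ref{th2}, and put $d=\bwr(\bm M)+\awr(\bm N)$. Let $\Xi$ be a nonzero polynomial of degree $l$, and define $\lambda_n$ and $F_n$ by \eqref{lF} with
$$
\rho_j=(2j+\kappa+2)\,\Xi\big(j(j+\kappa+2)\big).
$$
Then there are polynomials $Q$, $\tilde f_s$ and $\tilde g_s$, $s=1,\ldots,r$, such that for all $n\ge0$
\begin{equation}\label{tilde}
\lambda_n=Q(\theta_n),\quad \big(F_n\phi(P_n)\big)_s=P_n(c_s)\tilde f_s(\theta_n),\quad \big(\psi(P_n)F_n\big)_s=P_n(c_s)\tilde g_s(\theta_n).
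\end{equation}
The differential operator
\begin{equation}\label{L}
L=Q(D)+\sum_{s=1}^r\Big(\tilde g_s(D)\,T_{c_s}\,f_s(D)-g_s(D)\,T_{c_s}\,\tilde f_s(D)\Big)
\end{equation}
satisfies $Lq_n=\lambda_nq_n$ for all $n\ge0$, and its order is exactly $2(l+d+1)$.
\end{theorem}

\begin{proof}
By hypothesis, $\gamma_{c_s}\in\NN$ for every $s$. Mixed positions occur only when $\bm M$ and $\bm N$ are both nonzero, and then $a,b,\kappa\in\NN$.

\medskip
\noindent\textit{First step. The polynomials in \eqref{tilde} exist.}
Say that a sequence of $r\times r$ matrices has \emph{type $\nu$} if its mixed entries lie in $\cO_\nu$ and its other entries lie in $\cE_\nu$. By \eqref{KG} and \eqref{fg},
\begin{equation}\label{Gst}
(G_n)_{s,t}=(C^{-1})_{s,t}+\sum_{k=0}^n(2k+\kappa+1)\,\omega_{c_s,c_t}(k)\,f_s(\theta_k)\,g_t(\theta_k).
\end{equation}
So $G_n$ has type $\kappa+1$, by \eqref{om1}, \eqref{om2} and Lemma \ref{lemS}(1).

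For any permutation $\pi$, the number of mixed positions $(s,\pi(s))$ is even, because $\prod_sc_sc_{\pi(s)}=1$. Thus every term of $\det G_n$ has an even number of mixed factors. Likewise, a term of the cofactor of $(s,t)$ has an odd number of mixed factors exactly when $(s,t)$ is mixed. Hence $\tau_n$ lies in $\cE_{\kappa+1}$ and $\adj(G_n)$ has type $\kappa+1$. By Lemma \ref{lemS}(2), $\lambda_n$ lies in $\cE_\kappa$, which gives $Q$, and $F_n$ has type $\kappa$.

By \eqref{om1}, a mixed entry of $F_n$ is therefore $\omega_{1,-1}(n)$ times a polynomial in $\theta_n$. For mixed $(s,t)$ we also have
$$
\omega_{1,-1}(n)P_n(c_t)=\omega_{c_t,c_t}(n)P_n(c_s)=W_{c_t}(\theta_n)P_n(c_s).
$$
So for all $s$ and $t$, mixed or not, both $(F_n)_{s,t}P_n(c_t)$ and $(F_n)_{t,s}P_n(c_t)$ are $P_n(c_s)$ times a polynomial in $\theta_n$. Together with \eqref{fg}, this gives $\tilde f_s$ and $\tilde g_s$.

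\medskip
\noindent\textit{Second step. The eigenvalue equation.}
For any polynomials $f$ and $g$, Lemma \ref{lemT} gives
$$
g(D)\,T_{c_s}f(D)P_n=\sideset{}{'}\sum_{k=0}^n\frac{P_k}{h_k}\cdot P_k(c_s)g(\theta_k)\cdot P_n(c_s)f(\theta_n).
$$
By \eqref{fg} and \eqref{tilde}, the operator \eqref{L} therefore sends $P_n$ to
$$
\lambda_nP_n+\sideset{}{'}\sum_{k=0}^n\frac{P_k}{h_k}\Big(\psi(P_k)F_k\,\phi(P_n)-\psi(P_k)\,F_n\phi(P_n)\Big).
$$
The term $k=n$ vanishes, so this is the right-hand side of \eqref{LP}. Hence \eqref{L} is the operator of Lemma \ref{lemL}, and $Lq_n=\lambda_nq_n$.

\medskip
\noindent\textit{Third step. The order.}
Put
$$
u_s=\gamma_{c_s}+2i_s+1,\qquad v_s=\gamma_{c_s}+2j_s+1,\qquad R=2(l+d+1).
$$
By Definition \ref{wr}, $\sum_s(u_s+v_s)=2d$.

If $c_s=c_t=c$, the summand in \eqref{Gst} is a polynomial in $k$ of degree $u_s+v_t-1$ with leading coefficient $B_c=2^{-\kappa}(\gamma_c!)^{-2}$. If $(s,t)$ is mixed, the summand is $(-1)^k$ times a polynomial of degree $u_s+v_t-1$, so the sum is $O(n^{u_s+v_t-1})$. Consequently
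$$
\lim_{n\to\infty}\frac{(G_n)_{s,t}}{n^{u_s+v_t}}=
\begin{cases}
B_c/(u_s+v_t),&c_s=c_t=c,\\
0,&c_s\ne c_t.
\end{cases}
$$
The limit matrix is block diagonal. Within each block the $u_s$ are distinct, and so are the $v_t$. Each block is thus invertible, by Cauchy's formula
$$
\det\Big(\frac1{u_s+v_t}\Big)=\frac{\prod_{s<t}(u_s-u_t)(v_s-v_t)}{\prod_{s,t}(u_s+v_t)}.
$$
Taking the factor $n^{u_s}$ out of row $s$ of $G_n$ and $n^{v_t}$ out of column $t$, we see that the polynomial $\tau_n$ has degree exactly $2d$, and that $(\adj G_n)_{t,s}=O(n^{2d-u_s-v_t})$. The last exponent is nonnegative and $\rho_j$ has degree $2l+1$ in $j$. So by \eqref{lF}, $\lambda_n$ has degree exactly $R$ in $n$, and
$$
(F_n)_{t,s}=O(n^{R-u_s-v_t}).
$$
In particular, $Q(D)$ has order exactly $R$.

Now $|P_n(c_s)|$ is a polynomial in $n$ of degree $\gamma_{c_s}$, so \eqref{fg} gives $\phi_s(P_n)=O(n^{u_s-1})$ and $\psi_s(P_n)=O(n^{v_s-1})$. Hence $(F_n\phi(P_n))_s=O(n^{R-1-v_s})$ and $(\psi(P_n)F_n)_s=O(n^{R-1-u_s})$. By \eqref{tilde}, this means that
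$$
2\deg\tilde f_s\le R-1-(v_s+\gamma_{c_s}),\qquad 2\deg\tilde g_s\le R-1-(u_s+\gamma_{c_s}).
$$
The operators $g_s(D)T_{c_s}$ and $T_{c_s}f_s(D)$ have orders $v_s+\gamma_{c_s}$ and $u_s+\gamma_{c_s}$ respectively. So every term of the sum in \eqref{L} has order at most $R-1$, and $L$ has order $R$.
\end{proof}

\subsection{Examples}
In both examples $\Xi=1$, so that $\rho_j=\theta_{j+1}-\theta_j$. Square brackets denote commutators.

\medskip
\noindent 1. Let $\langle p,q\rangle=(p,q)+Np^{(i)}(1)q^{(j)}(1)$, with $a\in\NN$ and with $N\ne0$ such that the orthogonal polynomials exist. Then $r=1$, $\adj(G_n)=1$ and $F_n=\theta_n$. Hence
$$
L=Q(D)+\prod_{k=0}^{j-1}(D-\theta_k)\;[D,T_1]\;\prod_{k=0}^{i-1}(D-\theta_k),
$$
an operator of order $2(a+i+j+2)$. For $i=j$ this is the order found by Bavinck \cite{Ba3}.

\medskip
\noindent 2. Take the Legendre weight, $a=b=0$, with masses $M>0$ at $-1$ and $N>0$ at $1$. Then $\theta_n=n(n+1)$ and
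$$
G_{n-1}=\begin{pmatrix}\frac1M+\frac{n^2}2&-(-1)^n\frac n2\\[3pt]-(-1)^n\frac n2&\frac1N+\frac{n^2}2\end{pmatrix},\qquad
F_n=\begin{pmatrix}\frac{\theta_n}N+\frac{\theta_n^2}4&(-1)^n\frac{\theta_n}2\\[3pt](-1)^n\frac{\theta_n}2&\frac{\theta_n}M+\frac{\theta_n^2}4\end{pmatrix}.
$$
Formula \eqref{L} gives a sixth-order operator for the polynomials studied in \cite{Li}:
\begin{align*}
L={}&\frac{D}{MN}+\Big(\frac1M+\frac1N\Big)\frac{D^2}4+\frac{D^2(D-2)}{12}\\
&+\frac1{2N}\Big[D,(x-1)\frac d{dx}\Big]+\frac1{2M}\Big[D,(x+1)\frac d{dx}\Big]+\frac14\Big[D^2+2D,\,x\frac d{dx}\Big].
\end{align*}
When $M=N$ there is also Krall's operator of order four \cite{Kr}. So, as observed in \cite{DI}, the order given by Corollary \ref{cor} with $l=0$ is not always the least possible.

\end{document}
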